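\documentclass{amsart}

\usepackage{amssymb}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\baues}{\mathcal B}
\newcommand{\hbaues}{\widehat{\mathcal B}}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\cyclic}[2]{\mathbf{C}(#1,#2)}
\newcommand{\win}[2]{\langle #1,#2\rangle}
\newcommand{\zz}{\,\mathtt{0}}
\newcommand{\ff}{\,{\ast}}
\newcommand{\oo}{\,\mathtt{1}}

\DeclareMathOperator{\conv}{conv}
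\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\var}{var}

\title[Hypersimplicial subdivisions of cyclic polytopes]{The Baues problem for hypersimplicial subdivisions of cyclic polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Project the $k$-th hypersimplex by sending the standard basis of $\R^n$ to the vertices of a cyclic $d$-polytope. Postnikov asked whether the proper subdivisions induced by this projection form a homotopy sphere, and whether they all lift to zonotopal tilings. Olarte and Santos answered the first question for $d=2$. We prove the following.
\begin{itemize}
\item The Baues question has a positive answer for all $n$ and $k$ if $d\le 5$, and in every dimension if $\min(k,n-k)\le 2\lfloor d/2\rfloor+2$.
\item In even dimension every hypersimplicial subdivision is separated. This answers a question of Olarte and Santos.
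\item For $d$ even and $3\le k\le n-3$, all hypersimplicial subdivisions lift if and only if $d\le4$ or $\max(k,n-k)\le d+2$.
\end{itemize}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A=\{a_1,\dots,a_n\}$ be a configuration affinely spanning $\R^d$, and let $\pi$ be the linear map $e_i\mapsto(1,a_i)$. It sends the hypersimplex $\Delta_n^{(k)}=\{x\in[0,1]^n:\sum x_i=k\}$ onto the convex hull of $A^{(k)}$, the set of sums of $k$ distinct points of $A$. Following Olarte and Santos \cite{OS}, a subdivision of this polytope by images of faces of $\Delta_n^{(k)}$ is a \emph{hypersimplicial subdivision} of level $k$, and the finest ones are \emph{hypertriangulations}. We write $\baues^{(k)}(A)$ for the poset of non-trivial hypersimplicial subdivisions, ordered by refinement. The coherent ones, which come from a linear height function, form a subposet $\baues^{(k)}_{\coh}(A)$. It is the poset of proper faces of a fiber polytope \cite{BilStu}, hence an $(n-d-2)$-sphere. A subdivision is \emph{lifting} if it is the slice at level $k$ of a zonotopal tiling of $\pi([0,1]^n)$.

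Our subject is the vertex set $A=\cyclic nd$ of a cyclic polytope. For $d=2$ its hypertriangulations correspond to reduced plabic graphs \cite{Galashin,Postnikov}. This led Postnikov \cite[Problem 10.3]{Postnikov} to pose the generalized Baues problem for all $d$: is $\baues^{(k)}(\cyclic nd)$ a homotopy sphere? The answer is yes for $d=1$ by Billera, Kapranov and Sturmfels \cite{BKS}, for $n\le d+3$ by Rambau and Ziegler \cite{RaZi}, and for $k\in\{1,n-1\}$ by Rambau and Santos \cite{RaSa}. For $d=2$, Balitskiy and Wellman \cite{BalWel} proved simple connectivity, and Olarte and Santos \cite[Theorem 1.1]{OS} then proved sphericity. We know of no further published cases. We add three dimensions, and a range of levels in all the others.

\begin{theorem}
\label{thm:baues-intro}
Let $n\ge d+2$ and $1\le k\le n-1$. Suppose that
\[
d\le 5\qquad\text{or}\qquad \min(k,n-k)\le 2\lfloor d/2\rfloor+2 .
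\]
Then the inclusion $\baues^{(k)}_{\coh}(\cyclic nd)\hookrightarrow\baues^{(k)}(\cyclic nd)$ is a homotopy equivalence. In particular, $\baues^{(k)}(\cyclic nd)$ has the homotopy type of an $(n-d-2)$-sphere, and the hypertriangulations of $\cyclic nd^{(k)}$ are connected by flips.
\end{theorem}

The proof in \cite{OS} relies on the fact that for $d=2$ all subdivisions are lifting \cite{Galashin,BalWel}. In odd dimension this fails: there are subdivisions with two cells that are not \emph{separated}, so that no zonotopal tiling contains both \cite[Example 10.4]{Postnikov}, \cite[Section 5]{OS}. Olarte and Santos ask whether this can happen in even dimension \cite[Question 5.5]{OS}. It cannot.

\begin{theorem}
\label{thm:separated-intro}
If $d$ is even, any two maximal cells of a hypersimplicial subdivision of $\cyclic nd^{(k)}$ are separated.
\end{theorem}

Postnikov's problem also asks when all subdivisions are lifting. Separation turns out not to be enough for this.

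\begin{theorem}
\label{thm:lifting-intro}
Let $d$ be even. If $d\le 4$ or $\max(k,n-k)\le d+2$, then every hypersimplicial subdivision of $\cyclic nd^{(k)}$ is lifting. In all other cases with $3\le k\le n-3$ there is a non-lifting hypertriangulation.
\end{theorem}

Together with the examples in odd dimension, this shows that $d=2$ and $d=4$ are the only dimensions in which lifting holds for all $n$ and $k$.

As in \cite{Galashin,BalWel,OS}, we pass from one level to the next by filling the \emph{holes} that open at the vertices of a subdivision. We combine this with induction on the last point, which Sturmfels and Ziegler \cite{StZi} used for zonotopal tilings and Rambau and Santos \cite{RaSa} for $k=1$. The point is that the induction in dimension $d$ only needs holes of dimension $d-1$ to be filled. So the holes that obstruct lifting in odd dimension can be avoided. In dimension four we use an extension theorem of Lee and Nevo \cite{LeeNevo}.

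We do not settle Postnikov's problem in full. It remains open for $d\ge6$ when $\min(k,n-k)>2\lfloor d/2\rfloor+2$. \Cref{thm:lifting-intro} shows where our method stops, since from dimension six on there are holes that cannot be filled.

\Cref{sec:preliminaries} describes subdivisions by linear equations on chains of tiles. \Cref{sec:separation} proves \Cref{thm:separated-intro}. \Cref{sec:stacks} contains a contractibility result that is used twice afterwards. The two halves of \Cref{thm:lifting-intro} are proved in Sections~\ref{sec:holes} and~\ref{sec:non-lifting}, and \Cref{thm:baues-intro} in \Cref{sec:baues}.

\section{Preliminaries and notation}
\label{sec:preliminaries}

\subsection{Tiles and their facets}

Fix $t_1<\dots<t_n$, and define $\pi_r:\R^n\to\R^r$ by $e_i\mapsto(1,t_i,\dots,t_i^{r-1})$. We call $r$ the \emph{rank}, so that $\cyclic nd$ has rank $d+1$. The \emph{level} of $x\in\R^n$ is $|x|=\sum x_i$. Subsets of $[n]$ are identified with their indicator vectors.

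A \emph{tile} is a face $c=[X,Y]$ of the cube $Z=[0,1]^n$, where $X\subseteq Y\subseteq[n]$. We also write it as a word, with the letter $\mathtt 1$ on $X$, the letter $\ast$ on the \emph{free set} $Y\setminus X$, and $\mathtt 0$ elsewhere. Thus $c\zz$, $c\ff$ and $c\oo$ are tiles of a cube with one more coordinate. A \emph{chain} is an integer combination of tiles.

For $G\subseteq Y\setminus X$ let $c_G^+$ be the following subtile of $c$ with free set $G$. Each other free element $i$ of $c$ gets the letter $\mathtt 1$ if an even number of elements of $G$ exceed $i$, and $\mathtt 0$ otherwise. Let $c_G^-$ be obtained by the opposite rule. Put
\[
u_j(c)=\sum_{|G|=j}c_G^+,\qquad \ell_j(c)=\sum_{|G|=j}c_G^-,\qquad \partial_r=u_{r-1}-\ell_{r-1},
\]
and extend these maps linearly. The parity in the rule gives the sign of $\prod_{g\in G}(t_i-t_g)$. Hence, if $\dim c\ge r$, the terms of $u_{r-1}(c)$ and $\ell_{r-1}(c)$ are the \emph{upper} and \emph{lower facets} of the zonotope $\pi_r(c)$ with respect to the last coordinate. If $\dim c=j$ then $u_j(c)=\ell_j(c)=c$. The definition gives
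\[
\ell_j(c\ff)=\ell_j(c)\zz+u_{j-1}(c)\ff,\qquad u_j(c\ff)=u_j(c)\oo+\ell_{j-1}(c)\ff,
\]
and from this, by induction on $n$,
\begin{equation}
\label{eq:dd}
\partial_r\ell_r=\partial_ru_r=\partial_r,\qquad\text{so that}\qquad \partial_r\partial_{r+1}=0 .
\end{equation}

\subsection{Subdivisions as chains}

A \emph{window} is a set $\W$ of tiles that is closed under passing to larger tiles. Its members are called \emph{visible}. When we work \emph{in} $\W$, invisible tiles are discarded from all chains and equations. For integers $a\le b$ we have the window
\[
\win ab=\{[X,Y]:|X|<b,\ |Y|>a\}.
\]
The tiles in $\win kk$ are said to \emph{cover level $k$}. A tile $[X,Y]$ is itself a cube, on which $\win ab$ induces $\win{a-|X|}{b-|X|}$. \emph{Complementation} $x\mapsto(1,\dots,1)-x$ exchanges $u_j$ with $\ell_j$, and $\win ab$ with $\win{n-b}{n-a}$.

\begin{definition}
A \emph{filling} of rank $r$ of a chain $\beta$ in $\W$ is a sum $S$ of visible tiles of dimension at least $r$, its \emph{cells}, such that $\partial_rS=\beta$ in $\W$. It is \emph{fine} if all cells have dimension $r$. A \emph{subdivision} of a tile $c$ is a filling of $\partial_rc$ by subtiles of $c$. We write $S\le S'$ if $S$ is obtained by replacing each cell of $S'$ with a subdivision of it.

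The fillings of $\beta$ form the set $\F_r(\beta,\W)$, the subdivisions of $c$ form $\hbaues_r(c,\W)$, and $\baues_r(c,\W)=\hbaues_r(c,\W)\setminus\{c\}$.
\end{definition}

Consider a window $\win ab$ and a rank $r\ge2$, with $a<b$ if $r=2$. For a generic point $q$ of $\{q\in\R^r:a\le q_1\le b\}$, let $\mu_S(q)$ be the sum of the coefficients in $S$ of the tiles $c$ with $q\in\pi_r(c)$.

\begin{lemma}
\label{lem:multiplicity}
The function $\mu_S$ depends only on the visible part of $\partial_rS$. If this part is $T'-T$, with $T\ge0$ and $\mu_{T'}\le1$ in rank $r-1$, then $\mu_S\le1$.
\end{lemma}

\begin{proof}
The vertical line through $q$ stays at the level of $q$ and crosses only visible facets. So $\mu_S(q)$ is the sum of the coefficients in $\partial_rS$ of the tiles that it crosses above $q$.
\end{proof}

A filling has \emph{no overlaps} if no visible tile of dimension at least $r$ lies in two of its cells, counted with repetition. This holds if $\mu_S\le1$, and so for all subdivisions in $\win ab$. We will check it for the other fillings that we use. When no filling of $\beta$ has overlaps, $\F_r(\beta,\W)$ is a finite poset and
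\begin{equation}
\label{eq:product}
\F_r(\beta,\W)_{\le S}\cong\prod_{c\text{ cell of }S}\hbaues_r(c,\W).
\end{equation}

Call a configuration $A$ \emph{alternating} if the vectors $v_i=(1,a_i)$ satisfy $\det(v_{i_0},\dots,v_{i_d})>0$ whenever $i_0<\dots<i_d$.

\begin{proposition}
\label{prop:chains}
Let $A$ be any alternating configuration of $n>d$ points in $\R^d$, with $d\ge2$. Identify a subdivision with the sum of its maximal cells. Then $\hbaues_{d+1}(Z,\win kk)$ is the poset of all hypersimplicial subdivisions of $A^{(k)}$, and $\hbaues_{d+1}(Z,\win0n)$ is the poset of all zonotopal tilings of $\pi(Z)$.
\end{proposition}

\begin{proof}
For $|G|=d$, the functional $\det(v_G,\cdot)$ has at $v_i$ the sign of $\prod_{g\in G}(t_i-t_g)$. So the facets of $\pi(c)$ are the tiles $c_G^\pm$, with outer normals $\pm\det(v_G,\cdot)$. Since $d\ge2$, the facets of the slice of $\pi(c)$ at level $k$ are the slices of the visible facets. Moreover, distinct visible tiles give distinct faces of $\Delta_n^{(k)}$.

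In a subdivision $S$, each interior facet is shared by two cells on opposite sides, so $\partial_{d+1}S=\partial_{d+1}Z$. Conversely, this equation says that the number of cells over a generic point jumps across facets just as it does for $Z$. Hence the cells cover $\conv A^{(k)}$ exactly once. The equation then says that each facet of a cell is a facet either of $Z$ or of a second cell on the opposite side. These two properties characterize polyhedral subdivisions \cite[Section 4.5]{DRS}. The argument for zonotopal tilings is the same.
\end{proof}

In the window $\win01$ we identify the tile $[\emptyset,F]$ with the set $F$. There $\partial_r$ acts on simplices as the simplicial boundary, up to a global sign, and the subdivisions of $Z$ are the usual subdivisions of $\cyclic n{r-1}$.

\subsection{The last coordinate}
\label{sec:last}

Write $Z=Z'\ff$. Every chain decomposes as $S=S_0\zz+S_\ast\ff+S_1\oo$, and
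\begin{equation}
\label{eq:last}
\partial_rS=(\partial_rS_0-\ell_{r-1}S_\ast)\zz-(\partial_{r-1}S_\ast)\ff+(\partial_rS_1+u_{r-1}S_\ast)\oo .
\end{equation}
For an equation in $\win ab$, the three components are read in $\win ab$, $\win{a-1}b$ and $\win{a-1}{b-1}$ respectively. In particular, $S$ is a subdivision of $Z$ if and only if, in these three windows,
\begin{equation}
\label{eq:three}
\partial_rS_0=\ell_{r-1}(S_\ast-Z'),\qquad
\partial_{r-1}S_\ast=\partial_{r-1}Z',\qquad
\partial_rS_1=u_{r-1}(Z'-S_\ast).
\end{equation}
We will use two smaller windows $\win ab\supseteq\W_1\supseteq\W_2$, namely
\begin{align*}
\W_1&=\{c\zz:c\in\win ab\}\cup\{c\ff:c\in\win{a-1}b\},\\
\W_2&=\{c\zz:c\in\win ab\}\cup\{c\ff:c\in\win ab\}.
\end{align*}
In either of them, a filling $R\zz+M\ff$ has no overlaps provided that $\mu_M\le1$ in rank $r-1$ and $\mu_{R+M}\le1$ in rank $r$.

\subsection{The Baues problem}

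Topological statements about a poset refer to its order complex. Contractible posets are non-empty, and the empty poset is the sphere $S^{-1}$. We use Babson's Lemma \cite{Babson,StZi}: an order-preserving map $f:\PP\to\Q$ of finite posets is a homotopy equivalence if $f^{-1}(q)$ is contractible for all $q$, and $f^{-1}(q)\cap\PP_{\le p}$ is contractible whenever $f(p)\ge q$.

\begin{lemma}
\label{lem:restriction}
Let $\W'\subseteq\W$ be windows in which the fillings of $\beta$ have no overlaps. Let $\rho:\F_r(\beta,\W)\to\F_r(\beta,\W')$ discard the cells outside $\W'$, and let $\Q$ be a subposet of its target. Suppose that
\begin{enumerate}
\item the fibers of $\rho$ over $\Q$ are contractible, and
\item for each cell $c$ of an element of $\Q$, all fibers of $\hbaues_r(c,\W)\to\hbaues_r(c,\W')$ are contractible.
\end{enumerate}
Then $\rho^{-1}(\Q)\to\Q$ is a homotopy equivalence.
\end{lemma}

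\begin{proof}
Let $S'\le\rho(S)$ be in $\Q$. By \eqref{eq:product}, the refinements of $S$ that map to $S'$ form a product over the cells $c$ of $S$. The factor is a fiber as in (2) if $c\in\W'$. Otherwise it is $\hbaues_r(c,\W)$, which has a maximum. So Babson's Lemma applies.
\end{proof}

The following standard argument reduces our task to finding a homotopy type.

\begin{lemma}
\label{lem:coherent}
If $\baues^{(k)}(A)\simeq S^{n-d-2}$, then the inclusion $\baues^{(k)}_{\coh}(A)\hookrightarrow\baues^{(k)}(A)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Take a generic point $q\in\conv A^{(k)}$ and its fiber $\Delta_q=\Delta_n^{(k)}\cap\pi^{-1}(q)$. In a non-trivial subdivision, the cell over $q$ meets $\Delta_q$ in a non-empty proper face. This defines an order-preserving map from $\baues^{(k)}(A)$ to the poset of such faces. Its restriction to coherent subdivisions is a homotopy equivalence, because the normal fan of the fiber polytope refines that of $\Delta_q$ \cite{BilStu}. So the inclusion has a left homotopy inverse. Being a map between homotopy spheres of the same dimension, it is a homotopy equivalence.
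\end{proof}

\section{Separation in even dimension}
\label{sec:separation}

In this section $d=2m\ge2$. A cyclic shift of $d+1$ columns is an even permutation, so an alternating configuration stays alternating under cyclic relabelling. We regard $[n]$ as a cycle. Let $\var(z)$ be the number of sign changes of $z\in\R^n$ around this cycle, ignoring zeros. A \emph{run} of $z$ is a maximal group of cyclically consecutive non-zero entries of one sign. Given a partition of the cycle into consecutive arcs $I_1,\dots,I_{d+2}$, let $\phi:\R^n\to\R^{d+2}$ sum the coordinates in each arc.

The circuits of $\cyclic nd$ are the alternating sign vectors with $d+2$ non-zero entries. By \cite[Definition 4.2]{OS}, two tiles $[X,Y]$ and $[X',Y']$ are \emph{separated} unless some circuit $(C^+,C^-)$ has $C^+\subseteq Y\setminus X'$ and $C^-\subseteq Y'\setminus X$, and its support is not free in both tiles. Such a circuit gives vertices $V$ and $V'$ of the two tiles with $\var(V'-V)\ge d+2$.

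We exploit the fact that \Cref{prop:chains} holds for every alternating configuration.

\begin{lemma}
\label{lem:realization}
Suppose that $|z|=0$ and that the entries of $\phi(z)$ are non-zero and alternate in sign. Then there are points $p_1,\dots,p_{d+2}\in\R^d$ whose only affine dependence, up to scale, is $\phi(z)$, and there are alternating configurations $A$ with $\sum z_ia_i=0$ in which $a_i$ is arbitrarily close to $p_j$ for all $i\in I_j$.
\end{lemma}

\begin{proof}
Take $d+2$ points whose only dependence is $\phi(z)$. After a reflection if needed, they form an alternating configuration. We now split the arcs, one at a time, until they are singletons. Throughout we keep an alternating configuration with one point for each arc, in which the sums of $z$ over the arcs are an affine dependence.

By cyclic symmetry, suppose that the arc of the first point $a_1$ is to be split in two. For small $\eta>0$ put
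\[
v=\sum_{j=1}^d(-1)^{j-1}\eta^j(a_{j+1}-a_1).
\]
For every set $B$ of $d-1$ other labels we have $\det(v_1,(0,v),v_B)>0$. Indeed, the dominant term comes from the least $j$ with $j+1\notin B$, and it is positive. Insert the point $a_1+\delta v$ right after $a_1$, with $\delta>0$ small. The dependence now fails by a vector of size $O(\delta)$. We repair it by moving another point with non-zero coefficient by $O(\delta)$. The determinants involving both $a_1$ and the new point are $\delta$ times a quantity that stays positive, and the others are close to old determinants. So the configuration is still alternating.
\end{proof}

\begin{lemma}
\label{lem:graph}
Let $\Gamma\subseteq\Delta_n^{(k)}$ be the union of the slices of the cells of a hypertriangulation of $\cyclic nd^{(k)}$.
\begin{enumerate}
\item For all $x,x'\in\Gamma$ we have $\var(x'-x)\le d$.
\item Fix a partition into $d+2$ arcs, and let $\epsilon=\pm(1,-1,\dots,1,-1)$. Every line in direction $\epsilon$ that meets $\phi(\Delta_n^{(k)})$ meets $\phi(\Gamma)$ exactly once.
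\end{enumerate}
\end{lemma}

\begin{proof}
By \Cref{prop:chains}, $\pi$ maps $\Gamma$ bijectively onto $\conv A^{(k)}$ for every alternating $A$.

Suppose that $z=x'-x$ has $\var(z)\ge d+2$. Cut the cycle into arcs containing one run each. As long as there are more than $d+2$ arcs, merge an arc whose sum is smallest in absolute value with both of its neighbours. The sums remain non-zero and alternating. Now \Cref{lem:realization} gives an $A$ with $\pi(x)=\pi(x')$, a contradiction. This proves (1), and also the uniqueness in (2).

For existence, apply \Cref{lem:realization} to any $z$ with $\phi(z)=\epsilon$, and let $A$ tend to its degenerate limit. By compactness, $\Gamma$ and $\Delta_n^{(k)}$ still have the same image in the limit. On level $k$, the limit map is $\phi$ followed by the projection along $\epsilon$.
\end{proof}

Part (1) only concerns points of level $k$. To reach the other levels we use that $\Gamma$ lies in the $(d+1)$-skeleton of the cube. The next statement implies \Cref{thm:separated-intro}.

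\begin{theorem}
\label{thm:separated}
Let $c\ne c'$ be cells of a hypersimplicial subdivision of $\cyclic nd^{(k)}$, with $d$ even. Then $\var(x'-x)\le d$ for all points $x\in c$ and $x'\in c'$, of any level.
\end{theorem}

\begin{proof}
Suppose not. Rounding coordinates gives vertices $V\in c$ and $V'\in c'$ such that $z=V'-V$ has $\var(z)\ge d+2$. Choose them so as to minimize $\bigl||V|-k\bigr|+\bigl||V'|-k\bigr|$.

Call a free coordinate of $c$ \emph{movable} for $V$ if changing it brings $V$ closer to level $k$, and likewise for $V'$. By minimality, such a change lowers $\var(z)$ to at most $d$. So if $i$ is movable, then $z_i\neq0$ forms a run by itself, the change turns $z_i$ into zero, and $\var(z)=d+2$. In particular, each of $V$ and $V'$ has at most $m+1$ movable coordinates.

Move $V$ to a point $x$ of level $k$ by changing all its movable coordinates by the same amount $\theta$. Since $c$ covers level $k$, we have $0\le\theta<1$. Define $x'$ and $\theta'$ from $V'$ in the same way. The point $x$ lies in a subtile of $c$ of dimension at most $m+1\le d+1$, and this subtile is a face of some fine coherent tiling of $\pi(c)$. The same holds for $x'$. Since the cells can be refined independently, there is a hypertriangulation whose set $\Gamma$ contains both $x$ and $x'$.

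If $|V|=|V'|=k$, this contradicts \Cref{lem:graph}(1). Otherwise $\var(z)=d+2$. Cut the cycle into arcs containing one run each, and let $\epsilon$ be the sign vector of $\phi(z)$. The polytope $\phi(\Delta_n^{(k)})$ is the slice at level $k$ of the box $\prod_j[0,|I_j|]$. By \Cref{lem:graph}(2) and compactness, $\phi(\Gamma)$ is the graph of a continuous function in direction $\epsilon$. So each other point of the slice lies \emph{above} or \emph{below} it, with $\epsilon$ pointing up. A point of $\Gamma$ has at most $d+1$ non-integer coordinates. Hence $\phi(\Gamma)$ misses all open unit cubes of the box, and the slice of each such cube is entirely above or entirely below.

Consider the open unit cubes
\[
K=\phi(V)+\prod_j\epsilon_j\,(0,1),\qquad K'=\phi(V')-\prod_j\epsilon_j\,(0,1).
\]
Each arc has at most one movable coordinate for $V$. So every entry of $\phi(x)-\phi(V)$ is $0$ or $\theta\epsilon_j$, and $\phi(x)+\delta\epsilon\in K$ for small $\delta>0$. Thus $K$ meets level $k$ and lies above. Similarly, $K'$ meets level $k$ and lies below.

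We can go from $K$ to $K'$, within the box, by steps of the form $\epsilon_je_j$. The center of a unit cube has integer level, and the cube meets level $k$ exactly when this integer is in $[k-m,k+m]$. Order the steps so that all centers stay in this range: whenever steps of both signs remain, take one towards level $k$, or either one if the center is at level $k$. The common facet of two consecutive cubes then has a relative interior point $y$ of level $k$. The points $y-\delta\epsilon$ and $y+\delta\epsilon$ lie in the earlier and the later cube, respectively. So if the earlier cube is above, the later one is too. Hence $K'$ is above, a contradiction.
\end{proof}

\begin{corollary}
\label{coro:proper}
In the situation of \Cref{thm:separated}, $\pi(x)=\pi(x')$ implies $x=x'$. In particular, the zonotopes $\pi(c)$ and $\pi(c')$ have disjoint interiors.
\end{corollary}

\begin{proof}
A non-zero vector in $\ker\pi$ has $\var\ge d+2$. An interior point of $\pi(c)$ is the image of a relative interior point of $c$. If it were in $\pi(c')$, we would get $c\subseteq c'$.
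\end{proof}

\section{Stacks of tiles}
\label{sec:stacks}

For tiles of dimension at least $r\ge1$, write $c\prec c'$ if some upper facet of $\pi_r(c)$ is a lower facet of $\pi_r(c')$, as a tile. Versions of the next lemma are known for subdivisions of cyclic polytopes \cite{Rambau,RaSa} and for fine tilings of cyclic zonotopes \cite{DKK}.

\begin{lemma}
\label{lem:acyclic}
The relation $\prec$ has no cycles.
\end{lemma}

\begin{proof}
Use induction on $n$. The upper facets of $c\ff$ end in $\ast$ or $\mathtt 1$, and its lower facets end in $\mathtt 0$ or $\ast$. So the last letter weakly increases along $\prec$, in the order $\mathtt 0<\ast<\mathtt 1$, and it is constant on a cycle. If it is $\mathtt 0$ or $\mathtt 1$, delete it. If it is $\ast$, then the shared facets also end in $\ast$. This is impossible for $r=1$. For $r>1$, deleting the last letter gives a reversed cycle in rank $r-1$.
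\end{proof}

Now fix a window $\win ab$ and a rank $r\ge3$, with $a<b$ if $r=3$. Let $B$ be a sum of visible $(r-1)$-dimensional tiles of $Z'$ with $\mu_B\le1$, and put
\[
\PP(B)=\F_r(\partial_r(B\ff),\W_2).
\]
By \eqref{eq:last}, this poset consists of the sums $R\zz+M\ff$ with
\[
\partial_rR=\ell_{r-1}M-B\qquad\text{in }\win ab .
\]
The other component of the equation, $\partial_{r-1}M=\partial_{r-1}B$, follows by \eqref{eq:dd}. One may picture $R$ as a pile of cells lying on $B$, and $M$ as a lid on the pile. \Cref{lem:multiplicity} gives $\mu_M=\mu_B\le1$. It also gives $\mu_{R+M}\le1$, since $\partial_r(R+M)=u_{r-1}M-B$. So there are no overlaps.

The \emph{stack} of $R\zz+M\ff$ is the sum $\bar R$ of $R$ and those cells of $M$ that have dimension at least $r$. A \emph{block} is the set of all elements of $\PP(B)$ with a given stack. Call a cell of $\bar R$ \emph{exposed} if all its visible upper facets occur in the chain
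\[
B+\partial_r\bar R=u_{r-1}M .
\]
The cells of $\bar R$ that come from $M$ are exposed. Conversely, let $E$ be any sum of distinct exposed cells. No two cells of $\bar R$ share a visible upper facet, because $\mu_{\bar R}\le1$. Hence
\[
(\bar R-E)\zz+(E+B+\partial_r\bar R-u_{r-1}E)\ff
\]
has non-negative coefficients and lies in the block of $\bar R$. So a block is the Boolean lattice of sets of exposed cells. If $\bar R\ne0$ there is at least one exposed cell, namely any cell that is maximal for $\prec$.

For a visible tile $c$ of dimension at least $r$, the poset $\hbaues_r(c\ff,\W_2)$ is $\PP(\ell_{r-1}c)$, formed inside the cube $c$. The block with stack $c$ has the two elements $c\ff$ and $c\zz+u_{r-1}(c)\ff$. Let $\Q_c$ be the union of the other blocks. Their stacks consist of proper subtiles of $c$, so $\Q_c$ is a lower ideal. It contains $\ell_{r-1}(c)\ff$.

\begin{proposition}
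\label{prop:stacks}
Every non-empty lower ideal $\Q$ of $\PP(B)$ that is a union of blocks is contractible. In particular, $\PP(B)$ is contractible.
\end{proposition}

\begin{proof}
We use induction, first on the largest dimension of a cell in the stacks of $\Q$, and then on the number of blocks. If the only stack is $0$, then $\Q=\{B\ff\}$.

Refining an element changes its stack by replacing some cells with sums, possibly empty, of proper subtiles. This defines a partial order on stacks. Let $\bar R\ne0$ be a maximal stack of $\Q$, and let $p$ be the top element of its block. Removing the block from $\Q$ leaves a lower ideal $\Q'$, and $\Q=\Q'\cup\Q_{\le p}$. Since $\Q_{\le p}$ has a maximum, it suffices to show that $\Q'\cap\Q_{\le p}$ is contractible. Then $\Q'$ is non-empty and $\Q\simeq\Q'$.

Choose an exposed cell $c$, so that $c\ff$ is a cell of $p$. By \eqref{eq:product}, $\Q_{\le p}=\mathcal A\times\mathcal C$, where $\mathcal A=\hbaues_r(c\ff,\W_2)$ and $\mathcal C$ is the product of the other factors. Let $\mathcal C'$ be the ideal of elements of $\mathcal C$ that change the stack. Then
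\[
\Q'\cap\Q_{\le p}=(\Q_c\times\mathcal C)\cup(\mathcal A\times\mathcal C').
\]
The posets $\mathcal A$ and $\mathcal C$ have maxima, and $\Q_c$ is contractible by induction. So the intersection $\Q_c\times\mathcal C'$ of the two pieces includes into $\mathcal A\times\mathcal C'$ as a homotopy equivalence. The union is therefore homotopy equivalent to $\Q_c\times\mathcal C$, which is contractible.
\end{proof}

\begin{corollary}
\label{coro:suspension}
If $c$ is visible in $\win ab$ and $\dim c\ge r$, then $\baues_r(c\ff,\W_2)$ is homotopy equivalent to the suspension of $\baues_r(c,\win ab)$.
\end{corollary}

\begin{proof}
It is the union of two contractible ideals, namely $\Q_c$ and the ideal generated by $c\zz+u_{r-1}(c)\ff$. Their intersection is isomorphic to $\baues_r(c,\win ab)$.
\end{proof}

\section{Holes and lifting subdivisions}
\label{sec:holes}

Let $r=d+1\ge3$, and let $S$ be a subdivision of $Z$ in $\win ak$, with $0<k<n$. The tiles that become visible in $\win a{k+1}$ are those of the form $[V,Y]$ with $|V|=k$. The \emph{upper hole} of $S$ at $V$ is the part $\beta_V$ of $\partial_r(Z-S)$ made of the tiles $[V,Y]$. It depends only on the cells that cover level $k$. We regard it as a chain of $(d-1)$-simplices on the point set $[n]\setminus V$. Then the extensions of $S$ to $\win a{k+1}$ form the poset
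\begin{equation}
\label{eq:holes}
\prod_{|V|=k}\F_r(\beta_V,\win01).
\end{equation}
\emph{Lower holes} are defined by complementation. The lower hole at $V$ is made of tiles $[X,V]$ and lives on the point set $V$. Lower holes describe in the same way the extensions from $\win kb$ to $\win{k-1}b$.

Two simplices \emph{cross} if their intersection is not a common face. On the moment curve in $\R^{2m}$, this happens exactly when they contain $(m+1)$-subsets that interlace.

\begin{definition}
A \emph{region} is a chain $\beta$ of pairwise non-crossing $(d-1)$-simplices such that $\beta=\partial_r\gamma$ in $\win01$, for some chain $\gamma$ of $d$-simplices with $0\le\mu_\gamma\le1$.
\end{definition}

\begin{lemma}
\label{lem:regions}
If $d$ is even, every hole is a region.
\end{lemma}

\begin{proof}
By symmetry, consider the upper holes of a subdivision $S$ in $\win kk$. Each tile in $\beta_V$ is a facet of $Z$ or of a cell of $S$. By \Cref{coro:proper}, the images of any two such tiles meet in a common face. So the corresponding simplices do not cross.

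By \eqref{eq:dd}, $\beta_V$ is a simplicial cycle. Hence $\beta_V=\partial_r\gamma_V$ for an integer chain $\gamma_V$ of $d$-simplices on $[n]\setminus V$. The chain $S+\sum_V\gamma_V$ has the same boundary as $Z$ in $\win k{k+1}$. By \Cref{lem:multiplicity},
\[
\sum_V\mu_{\gamma_V}=\mu_Z-\mu_S
\]
between levels $k$ and $k+1$. The right side is $0$ or $1$, by \Cref{coro:proper}. We may choose the $t_i$ so that the points $\pi(V)$ are distinct. Then the summands on the left have disjoint supports just above level $k$. Since $\mu_{\gamma_V}$ is constant along rays from $\pi(V)$, it takes only the values $0$ and $1$.
\end{proof}

\begin{theorem}[Lee and Nevo {\cite[Theorem 1.2(i)]{LeeNevo}}]
\label{thm:LeeNevo}
For $d\le4$, every family of pairwise non-crossing simplices with vertices in $\cyclic Nd$ extends to a triangulation of $\cyclic Nd$.
\end{theorem}

The same holds in every dimension if $d+1\le N\le d+2$. Indeed, for $N=d+2$ each of the two triangulations consists of all simplices that do not contain one given half of the unique circuit. We now upgrade existence to contractibility.

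\begin{proposition}
\label{prop:regions}
Let $d=2m\ge2$, and suppose that $d\le4$ or $N\le d+2$. Then $\F_r(\beta,\win01)$ is contractible for every region $\beta$ on $N$ points.
\end{proposition}

\begin{proof}
Use induction on $N$. If $N\le d$, then $\beta=0$ and the poset is a point. Assume $N>d$.

To the simplices of $\beta$ add every $(m+1)$-set that contains $N$ and crosses none of them. The added sets do not cross each other, since they share a point. Extend this family to a triangulation $\Theta$. The cycle $\beta$ bounds a combination of $d$-simplices of $\Theta$, and its coefficients are $0$ or $1$ by \Cref{lem:multiplicity}. So a subsum $R^\circ\zz+B\ff$ of $\Theta$ fills $\beta$. By \eqref{eq:three}, $\mu_B\le1$.

Any filling of $\beta$, together with the rest of $\Theta$, is a subdivision of $\cyclic Nd$. Hence its faces do not cross the simplices of $\beta$, and the boundary of any of its subsums is a region.

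Let $\rho$ discard the cells that do not end in $\ast$, so that $\rho(R\zz+M\ff)=M\ff$. Here $\partial_{r-1}M=\partial_{r-1}B$, so $\mu_M\le1$. The fiber over $M\ff$ is the poset of fillings of
\[
\partial_rR^\circ+\ell_{r-1}M-B
\]
on $N-1$ points. If it is non-empty, this chain is a region, and the fiber is contractible by induction. For the subdivisions of a single cell $c\ff$, the corresponding chain is $\ell_{r-1}M-\ell_{r-1}c$, where $M$ subdivides $c$ in rank $r-1$. This is always a region: it bounds the part of the cyclic polytope $c$ below a lifted triangulation. By \Cref{lem:restriction}, $\F_r(\beta,\win01)$ is homotopy equivalent to its image under $\rho$.

The same holds for the region $\partial_r(B\ff)$. Its poset of fillings is $\PP(B)$, which is contractible by \Cref{prop:stacks}. So it is enough to show that the two images coincide. If $R$ fills $\ell_{r-1}M-B$, then $(R+R^\circ)\zz+M\ff$ fills $\beta$. For the converse, suppose that $R\zz+M\ff$ fills $\beta$, and put $T=\ell_{r-1}M$. We show that $T-B$ is a region; it then has a filling by induction.

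The chain $R\zz+T\ff$ also fills $\beta$. Let $e$ be an $m$-subset of a simplex of $T$. Then $e\cup\{N\}$ crosses no simplex of $\beta$, so it is a face of $\Theta$. The simplices of $B$ are faces of $\Theta$ too. Hence there is no $(m+1)$-subset $s$ of a simplex of $B$ with
\begin{equation}
\label{eq:pierce}
s_0<e_1<s_1<\dots<e_m<s_m .
\end{equation}
Two interlacing $(m+1)$-sets always contain this pattern, with either of them in the role of $s$. So no simplex of $T$ crosses one of $B$. Neither $T$ nor $B$ has crossings within itself.

Finally, $T$ and $B$ have the same boundary, so they project once onto the same subset of $\R^{d-1}$. Suppose that a point of $T$ lies strictly below a point of $B$ in $\R^d$. Subtracting the barycentric coordinates of the first from those of the second gives an affine dependence $z$ in $\R^{d-1}$ with $\sum z_it_i^d>0$. Write $z$ as a conformal sum of circuits. One of them satisfies the same inequality, so its signs are $+,-,\dots,-,+$. This is the forbidden pattern \eqref{eq:pierce}. Thus $T$ lies weakly above $B$, and $T-B$ is a region.
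\end{proof}

\begin{corollary}
\label{coro:holes}
Let $d\ge2$ be even and $0<a<n$. Suppose that $d\le4$ or $a\le d+2$. Then every lower hole at level $a$ has a contractible poset of fillings. For all $b\ge a$, the restriction
\[
\baues_{d+1}(Z,\win{a-1}b)\to\baues_{d+1}(Z,\win ab)
\]
is a surjective homotopy equivalence.
\end{corollary}

\begin{proof}
Lower holes at level $a$ live on $a$ points, so the first claim follows from \Cref{lem:regions} and \Cref{prop:regions}. By the analogue of \eqref{eq:holes} for lower holes, the fibers of the restriction are contractible. Inside a cell $[X,Y]$ the level $a$ becomes $a-|X|\le a$, so the same holds there. Apply \Cref{lem:restriction}.
\end{proof}

\begin{proof}[Proof of the first part of \Cref{thm:lifting-intro}]
By \Cref{coro:holes}, a subdivision in $\win kk$ extends, one level at a time, to $\win0k$. By the complementary statement it extends further to $\win0n$.
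\end{proof}

\section{Non-lifting subdivisions}
\label{sec:non-lifting}

\Cref{thm:LeeNevo} fails for $d\ge5$, already with $d+3$ points; see \cite{Rambau,OT,LeeNevo}. We place a non-extendable triple of simplices of this kind into three different holes, which can be filled independently.

\begin{proposition}
\label{prop:non-lifting}
For every $d\ge5$ there is a non-lifting hypertriangulation of $\cyclic{d+6}d^{(3)}$.
\end{proposition}

\begin{proof}
We identify points of the moment curve with their parameters. Let $X=\{x_1,x_2,x_3\}=\{\frac32,\frac92,\frac{15}2\}$. For small $\delta>0$, let $P=\{p_1<\dots<p_{d+3}\}$ consist of the three pairs
\[
\{p_1,p_2\}=\{x_1\pm\delta\},\qquad\{p_4,p_5\}=\{x_2\pm\delta^3\},\qquad\{p_7,p_8\}=\{x_3\pm\delta^7\}
\]
and the points $p_i=i$ for all other $i$. Let $F_j$ be $P$ without its $j$-th pair, and let $q_j(t)=\prod_{p\in F_j}(t-p)$. Near $x_j$ this polynomial is bounded away from zero. Call its sign there $\eta_j$, and note that $\eta_1=-\eta_2=\eta_3$. For $i\ne j$ we have $q_j(x_i)=O(\delta^2)$.

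For $\eta\in[-1,1]$ consider the heights
\[
w_\eta(t)=\eta\,t^{d+1}-\sqrt\delta\;\mathbf 1_X(t)
\]
on $P\cup X$, and the coherent zonotopal tiling $S_\eta$ that they define. Its cells are the tiles $[X',Y']$ of dimension at least $d+1$ for which some polynomial $f$ of degree at most $d$ makes $w_\eta-f$ negative on $X'$, zero on $Y'\setminus X'$, and positive elsewhere.

Suppose that the free set of a cell contains a set $C$ of size $d+2$. Then the divided difference of $w_\eta$ on $C$ vanishes:
\[
\eta=\sqrt\delta\sum_{x\in C\cap X}\ \prod_{y\in C\setminus\{x\}}\frac1{x-y}.
\]
The term of $x_j$ is bounded unless $C$ also meets the $j$-th pair. If it does, the term has order $\delta^{-e}$, where $e$ lies in $\{1,2\}$, $\{3,6\}$ or $\{7,14\}$ for $j=1,2,3$ respectively. These exponents are distinct, so the right side would be unbounded. Thus no $x_j\in C$ has a point of its pair in $C$. Since $|C|=|P|-1$, two cases remain:
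\begin{itemize}
\item $C\subset P$. Then $\eta=0$, $f=0$ and $X'=X$.
\item $C=F_j\cup\{x_j\}$. Then $w_\eta-f=\eta q_j-\sqrt\delta\,\mathbf 1_X$, so $\eta=O(\sqrt\delta)$ and $X'\supseteq X\setminus\{x_j\}$.
\end{itemize}
It follows that $S_1$ and $S_{-1}$ are fine. Also, $|X'|\ge2$ in both cases, so every $S_\eta$ is fine in the window $\win02$. Fine cells persist under small changes of $\eta$. Hence the restriction of $S_\eta$ to $\win02$ does not depend on $\eta$.

The polynomial $f=\eta_j(t^{d+1}-q_j)$ shows that $S_{\eta_j}$ has the cell
\[
\tau_j=[X\setminus\{x_j\},\,(X\setminus\{x_j\})\cup F_j].
\]
This cell belongs to the filling of the upper hole at $X\setminus\{x_j\}$ of the common restriction. Fill the hole at $X\setminus\{x_2\}$ as in $S_{\eta_2}$, and all other holes as in $S_{\eta_1}$. By \eqref{eq:holes} we get a fine subdivision in $\win03$. Its restriction to level $3$ is a hypertriangulation that contains $\tau_1$, $\tau_2$ and $\tau_3$.

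Suppose that some zonotopal tiling contains these three tiles. Delete the zones of $x_1,x_2,x_3$ and slice at level $1$. We obtain a subdivision of $P$, and by refining it a triangulation, with cells $F_1,F_2,F_3$. All triangulations of $d+3$ points in $\R^d$ are regular \cite{Lee}, so it is the lower envelope of some heights $w$. The divided difference of $w$ on $P\setminus\{p\}$ is
\[
\psi(p)=\sum_{y\in P}\frac{w(y)\,(y-p)}{\prod_{y'\in P\setminus\{y\}}(y-y')},
\]
an affine function of $p$. Let $\{p,p'\}$ be the $j$-th pair, and let $f$ interpolate $w$ on $F_j$. Then $\psi(p)=(w-f)(p')/q_j(p')$, which has sign $\eta_j$. So $\psi$ changes sign twice, a contradiction.
\end{proof}

\begin{proof}[Proof of the second part of \Cref{thm:lifting-intro}]
Let $S$ be a hypertriangulation of $\cyclic nd^{(k)}$. By \eqref{eq:three}, the visible parts of
\[
S\zz+u_d(Z)\ff\qquad\text{and}\qquad\ell_d(Z)\ff+S\oo
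\]
are hypertriangulations of $\cyclic{n+1}d^{(k)}$ and $\cyclic{n+1}d^{(k+1)}$ respectively. Deleting the last zone from a lift of either one gives a lift of $S$. So \Cref{prop:non-lifting} yields non-lifting hypertriangulations whenever $d\ge5$, $k\ge3$ and $n-k\ge d+3$. Complementation covers the case $n-k\ge3$ and $k\ge d+3$.
\end{proof}

\begin{remark}
For odd $d\ge3$, apply the same two operations to the non-separated hypertriangulation of $\cyclic{d+3}d^{(2)}$ from \cite[Section 5]{OS}. This gives non-lifting examples whenever $2\le k\le n-2$ and $\max(k,n-k)>d$. The last condition is necessary: a hole on at most $d$ points is zero, so all subdivisions lift if $\max(k,n-k)\le d$. It should therefore be added to Theorem~1.2 in the June 2019 arXiv version of \cite{OS}.
\end{remark}

\section{Baues posets for $A=\cyclic nd$}
\label{sec:baues}

For a rank $s\ge3$, call the pair $(s,a)$ \emph{tame} if $a\le0$, or if $s\in\{3,5\}$, or if $s$ is odd and $a\le s+1$. Lowering $a$ preserves tameness. If $(s,a)$ is tame and $a>0$, then by \Cref{coro:holes} every lower hole of rank $s$ at level $a$ has a contractible poset of fillings. Note that the next two results concern rank $r$, but assume tameness in rank $r-1$.

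For a fine subdivision $T$ of $Z$ of rank $r-1$ in $\win ab$, put
\[
\U(T)=\F_r(u_{r-1}Z-T,\win ab).
\]
This is the poset of subdivisions of the part of $\pi_r(Z)$ that lies above $T$. Its elements have no overlaps, by \Cref{lem:multiplicity}. In particular, $\hbaues_r(Z,\win ab)=\U(\ell_{r-1}Z)$.

\begin{proposition}
\label{prop:sweep}
Let $r\ge4$ and $n\ge r-1$, and let $(r-1,a)$ be tame. Then $\U(T)$ is contractible for every $T$. If $n\ge r$, discarding the cells outside $\W_2$ defines a map $\rho:\U(T)\to\PP(T_0)$ such that $\rho^{-1}(\Q)\to\Q$ is a homotopy equivalence for every subposet $\Q$.
\end{proposition}

\begin{proof}
Use induction on $n$. If $Z$ is invisible or $n=r-1$, then $T=u_{r-1}Z$ in the window and $\U(T)=\{0\}$. So assume that $Z$ is visible and $n\ge r$. By \eqref{eq:three}, $T_\ast$ is a fine subdivision of $Z'$ of rank $r-2$ in $\win{a-1}b$, and
\begin{equation}
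\label{eq:T}
\partial_{r-1}T_0=T_\ast-\ell_{r-2}Z',\qquad\partial_{r-1}T_1=u_{r-2}Z'-T_\ast
\end{equation}
in $\win ab$ and $\win{a-1}{b-1}$ respectively. Put $\beta=u_{r-1}Z-T$. By \eqref{eq:last}, the equation $\partial_rR=\beta$ has the components
\begin{align}
\partial_rR_0&=\ell_{r-1}R_\ast-T_0&&\text{in }\win ab,\label{eq:R0}\\
\partial_{r-1}R_\ast&=T_\ast-\ell_{r-2}Z'&&\text{in }\win{a-1}b,\label{eq:Rs}\\
\partial_rR_1&=u_{r-1}Z'-(T_1+u_{r-1}R_\ast)&&\text{in }\win{a-1}{b-1}.\label{eq:R1}
\end{align}
The fillings of $\beta$ in $\W_1$ are the solutions of \eqref{eq:R0} and \eqref{eq:Rs}. For them, \Cref{lem:multiplicity} gives first $\mu_{R_\ast}\le1$ and then $\mu_{R_0+R_\ast}\le1$, so they have no overlaps. In $\W_2$ we have $\beta=\partial_r(T_0\ff)$ by \eqref{eq:T}, and $\mu_{T_0}\le\mu_T\le1$. So $\rho$ factors as
\[
\U(T)\longrightarrow\F_r(\beta,\W_1)\longrightarrow\F_r(\beta,\W_2)=\PP(T_0).
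\]
We show that both maps have contractible fibers.

For the first map, fix $R_0$ and $R_\ast$, and put $T'=T_1+u_{r-1}R_\ast$. By \eqref{eq:dd}, \eqref{eq:T} and \eqref{eq:Rs}, we have $\partial_{r-1}T'=\partial_{r-1}Z'$ in $\win{a-1}{b-1}$. So $T'$ is a fine subdivision of $Z'$ in this window. By \eqref{eq:R1} the fiber is $\U(T')$, which is contractible by induction.

For the second map, fix $R_0\zz+M\ff\in\PP(T_0)$. If $a\le0$, the two windows contain the same tiles of dimension at least $r-1$, and the fiber is a point. Otherwise, the fiber consists of the ways of adding to $M$ tiles $[X,V]$, with $V\subseteq[n-1]$ and $|V|=a$, so that \eqref{eq:Rs} holds. Since $\partial_{r-1}M=\partial_{r-1}T_0$, the chain
\[
T^M=M\zz+T_\ast\ff+T_1\oo
\]
is a subdivision of $Z$ of rank $r-1$ in $\win ab$. By \eqref{eq:last}, the part of $\partial_{r-1}(Z-T^M)$ ending in $\mathtt 0$ is $T_\ast-\ell_{r-2}Z'-\partial_{r-1}M$. This is exactly the boundary that the added tiles must supply. So the fiber is the product of the posets of fillings of the lower holes of $T^M$ at the sets $V$ not containing $n$. It is contractible by tameness.

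It remains to check condition (2) of \Cref{lem:restriction} for both maps. For a cell ending in $\mathtt 0$ nothing is discarded. The subdivisions of a cell $c=[X,Y]$ ending in $\ast$ form the poset $\U(\ell_{r-1}c)$ in the cube $c$, where $a$ is replaced by $a-|X|$. So the two preceding paragraphs apply to them as well. \Cref{lem:restriction} now gives the claim about $\rho$, and \Cref{prop:stacks} shows that $\U(T)$ is contractible.
\end{proof}

\begin{theorem}
\label{thm:sphere}
Let $n\ge r\ge4$, and let $a\le b$ with $a<n$ and $b>0$. If $(r-1,a)$ is tame, then $\baues_r(Z,\win ab)\simeq S^{n-r-1}$.
\end{theorem}

\begin{proof}
Use induction on $n$. For $n=r$ the poset is empty, so let $n>r$.

Suppose first that $a<n-1$, so that $Z'$ is visible in $\win ab$. Apply \Cref{prop:sweep} to $T=\ell_{r-1}Z$, for which $T_0=\ell_{r-1}Z'$. The map $\rho$ goes from $\hbaues_r(Z,\win ab)$ to $\hbaues_r(Z,\W_2)$, and the trivial subdivision is its own only preimage. Therefore $\baues_r(Z,\win ab)\simeq\baues_r(Z'\ff,\W_2)$. By \Cref{coro:suspension}, this is the suspension of $\baues_r(Z',\win ab)\simeq S^{n-r-2}$.

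If $a=n-1$, the visible tiles of dimension at least two are those with $Y=[n]$. Complementation replaces the window by $\win01$, to which the first case applies.
\end{proof}

The case $a=0$ holds in every rank $r\ge4$. It interpolates between the theorems of Rambau and Santos ($b=1$) and of Sturmfels and Ziegler ($b=n$).

\begin{proof}[Proof of \Cref{thm:baues-intro}]
The cases $d=1$ and $d=2$ are in \cite{BKS} and \cite{OS}. Let $d\ge3$ and $r=d+1$. By complementation we may assume $k\le n-k$.

If $d$ is odd, the hypothesis says that $d\in\{3,5\}$ or $k\le d+1$. So $(r-1,k)$ is tame, and \Cref{thm:sphere} gives $\baues_r(Z,\win kk)\simeq S^{n-d-2}$.

If $d$ is even, the hypothesis says that $d=4$ or $k\le d+2$. \Cref{coro:holes}, applied for $a=k,k-1,\dots,1$, gives $\baues_r(Z,\win kk)\simeq\baues_r(Z,\win0k)$. The latter is a homotopy $(n-d-2)$-sphere by \Cref{thm:sphere}.

In both cases, \Cref{prop:chains} and \Cref{lem:coherent} show that the inclusion of the coherent subdivisions is a homotopy equivalence.

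Finally, a flip exchanges the two fine refinements of a subdivision whose only non-fine cell has $d+2$ free coordinates. We prove flip-connectivity by induction on $n$. For $n=d+2$ there are just two hypertriangulations, and they differ by a flip. For $n>d+2$ the Baues poset is connected. Each cell $[X,Y]$ of a non-trivial subdivision is a smaller instance of the theorem, because $k-|X|\le k$ and $|Y|-k\le n-k$. So the fine refinements of any non-trivial subdivision are connected by flips, and the claim follows.
\end{proof}

For even $d\ge6$, every attempt to extend the hypertriangulation of \Cref{prop:non-lifting} level by level reaches a hole with no filling. So \Cref{coro:holes} does not hold at all levels in these dimensions, and the remaining cases need a different argument.

\begin{question}
Is $\baues^{(k)}(\cyclic nd)$ a homotopy sphere when $d\ge6$ and $\min(k,n-k)>2\lfloor d/2\rfloor+2$? The smallest case is $d=6$, $n=18$, $k=9$.
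\end{question}

\begin{thebibliography}{DKK19}

\bibitem[Bab93]{Babson}
E.~Babson, \emph{A combinatorial flag space}, Ph.D. thesis, MIT, 1993.

\bibitem[BKS94]{BKS}
L.~J. Billera, M.~M. Kapranov and B.~Sturmfels, Cellular strings on polytopes, \emph{Proc. Amer. Math. Soc.} 122 (1994), 549--555.

\bibitem[BS92]{BilStu}
L.~J. Billera and B.~Sturmfels, Fiber polytopes, \emph{Ann. of Math.} 135 (1992), 527--549.

\bibitem[BW19]{BalWel}
A.~Balitskiy and J.~Wellman, Flip cycles in plabic graphs, arXiv:1902.01530.

\bibitem[DKK19]{DKK}
V.~I. Danilov, A.~V. Karzanov and G.~A. Koshevoy, Cubillages of cyclic zonotopes, arXiv:1902.07156.

\bibitem[DRS10]{DRS}
J.~A. De~Loera, J.~Rambau and F.~Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

\bibitem[Gal18]{Galashin}
P.~Galashin, Plabic graphs and zonotopal tilings, \emph{Proc. Lond. Math. Soc.} 117 (2018), 661--681.

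\bibitem[Lee91]{Lee}
C.~W. Lee, Regular triangulations of convex polytopes, in \emph{Applied Geometry and Discrete Mathematics}, DIMACS Series 4, Amer. Math. Soc., 1991, 443--456.

\bibitem[LN25]{LeeNevo}
S.~Lee and E.~Nevo, On an extension problem on the moment curve, arXiv:2511.14176. Extended abstract in the proceedings of FPSAC 2026.

\bibitem[OS19]{OS}
J.~A. Olarte and F.~Santos, Hypersimplicial subdivisions, arXiv:1906.05764. Numbering refers to the June 2019 text.

\bibitem[OT12]{OT}
S.~Oppermann and H.~Thomas, Higher-dimensional cluster combinatorics and representation theory, \emph{J. Eur. Math. Soc.} 14 (2012), 1679--1737.

\bibitem[Pos18]{Postnikov}
A.~Postnikov, Positive Grassmannian and polyhedral subdivisions, \emph{Proceedings of the ICM 2018}; arXiv:1806.05307.

\bibitem[Ram97]{Rambau}
J.~Rambau, Triangulations of cyclic polytopes and higher Bruhat orders, \emph{Mathematika} 44 (1997), 162--194.

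\bibitem[RS00]{RaSa}
J.~Rambau and F.~Santos, The generalized Baues problem for cyclic polytopes I, \emph{European J. Combin.} 21 (2000), 65--83.

\bibitem[RZ96]{RaZi}
J.~Rambau and G.~M. Ziegler, Projections of polytopes and the generalized Baues conjecture, \emph{Discrete Comput. Geom.} 16 (1996), 215--237.

\bibitem[SZ93]{StZi}
B.~Sturmfels and G.~M. Ziegler, Extension spaces of oriented matroids, \emph{Discrete Comput. Geom.} 10 (1993), 23--45.

\end{thebibliography}

\end{document}
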